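# The asymptotic number of transfer systems on Boolean and subspace lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor 1+o(1), the number of $N_\infty$-operads for cyclic groups of squarefree order, and for elementary abelian groups of rank at least 20 or divisible by 3. Equivalently, we count the weak factorization systems on Boolean lattices and on the corresponding subspace lattices. In large rank we also count Quillen model structures, and show that almost all of them are contractible. Finally, we prove the conjecture of Adamyk et al. on the complexity of squarefree cyclic groups.

## 1. Introduction

A *transfer system* on a finite lattice $L$ is a partial order $R$ contained in $\le$ such that $(K,H)\in R$ and $J\le H$ imply $(K\wedge J,J)\in R$. Let $\mathrm{Tr}(L)$ be the set of transfer systems. It is in bijection with the set of weak factorization systems on $L$. When $L$ is the subgroup lattice of an abelian group $G$, it classifies the $N_\infty$-operads of Blumberg and Hill for $G$ up to homotopy. See [FOO] for both facts. Counting transfer systems is a central problem of homotopical combinatorics.

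### Previous results

Enumerations are known for $C_{p^n}$ [BBR], for $C_{qp^n}$ and $D_{p^n}$ [BMO], and for $C_p\times C_p$ [Bao]. For the Boolean lattice $B_n=\mathrm{Sub}(C_{p_1\cdots p_n})$, the values for $n=1,\dots,4$ are $2,\ 10,\ 450,\ 5389480$.

Luo and Rognerud [LR] identified transfer systems with the cliques of a graph and deduced
$$2^{\mathfrak c}\le|\mathrm{Tr}(L)|\le(1+v/\mathfrak c)^{\mathfrak c}.$$
Here $v$ is the number of pairs $K<H$, and $\mathfrak c=\mathfrak c(L)$ is the clique number of their graph. It is also the *complexity* of [ABB], the largest size of a minimal generating set of a transfer system.

Luo and Rognerud asked for the value of $\mathfrak c(B_n)$. Adamyk et al. [ABB] improved their lower bound and conjectured that the new bound is exact. Even granting that conjecture, the two bounds above on $\log|\mathrm{Tr}(B_n)|$ differ by a factor of order $\log n$. Balchin and Spitz [BS] gave further bounds for cyclic and elementary abelian groups. To my knowledge, no asymptotic formula was known for $B_n$ or for elementary abelian groups of any rank above two.

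### New results

Let $L_n(1)=B_n$. For a prime power $q$, let $L_n(q)$ be the lattice of subspaces of $\mathbb F_q^n$. Put $[k]=1+q+\dots+q^{k-1}$ and
$$w_j=\frac{[n]!}{[j]!\,[n-2j]!\,[j]!},\qquad m=\sum_{0\le j<n/2}w_j .$$
Thus $m$ counts the pairs $K<H$ with $\operatorname{rk}K+\operatorname{rk}H=n$.

For integers $1\le a\le n/2$, put
$$X_a=\frac{n!}{a!\,(a-1)!\,(n-2a+1)!},\qquad d_a=\begin{cases}n-a+1&a<n/2,\\ n/2&a=n/2,\end{cases}\qquad p_a=2^{-d_a}.$$
Put $p_a=0$ for all other $a$.

**Theorem A.** *Let $q=1$. As $n\to\infty$,*
$$|\mathrm{Tr}(B_n)|=2^{m}\exp\big(E_n+O(0.92^n)\big),$$
*where*
$$E_n=\sum_{1\le a\le n/2}X_a\Big(2p_a-\big(1+d_a+\tfrac a2\big)p_a^2\Big)+\frac12\sum_{0\le j<n/2}w_j\big((n-2j)p_{j+1}+jp_j\big)^2+\mathbf 1_{2\mid n}\,\frac{3n^2}{2^{n+3}}\binom n{n/2}.$$
*In particular, $\log_2|\mathrm{Tr}(B_n)|\sim m\sim3^n\sqrt{3/(4\pi n)}$.*

**Theorem B.** *Let $q\ge2$ and $q^n\to\infty$, with $n\ge20$ or $3\mid n$. Then*
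$$|\mathrm{Tr}(L_n(q))|=(1+o(1))\,2^m .$$
*Almost every transfer system contains all pairs $K<H$ with $\dim K+\dim H<n$ and none with $\dim K+\dim H>n$.*

For example, $C_p^3$ has $(1+o(1))\,2^{p^3+2p^2+2p+2}$ homotopy classes of $N_\infty$-operads. The twelve-or-fewer ranks between 4 and 19 that are not divisible by 3 are not covered.

**Theorem C.** *The conjecture of [ABB] holds for every $n$. That is, $\mathfrak c(B_n)=m$ for $n\ne2,4,6$, and $\mathfrak c(B_n)=2,16,126$ for $n=2,4,6$.*

Call a model structure *contractible* if every morphism is a weak equivalence.

**Theorem D.** *Suppose that $q=1$ and $n\to\infty$, or that $q\ge2$, $n\ge20$ and $q^n\to\infty$. Then almost all model structures on $L_n(q)$ are contractible. The total number of model structures is $(1+o(1))|\mathrm{Tr}(L_n(q))|$.*

By contrast, on a chain of length $n$ the contractible proportion is $2/(n+2)$ [BOOR].

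**Corollary E.** *Let $\tau_3(N)$ be the number of ordered factorizations of $N$ into three factors. As $N\to\infty$ through a set of integers of density one,*
$$\log_2|\mathrm{Tr}(\mathrm{Sub}(C_N))|\sim \tau_3(N)\sqrt{\frac3{4\pi\ln\ln N}}.$$

### Method

Theorem A is the analogue of Korshunov's asymptotic solution of Dedekind's problem. We use Sapozhenko's containers and layer-by-layer reduction [Sap], followed by the cluster expansion. Jenssen, Park and Sarantis [JPS], building on [JMP], used this scheme to count antichains in $\{0,1,2\}^n$. Apart from boundary terms, $E_n$ agrees with their exponent.

Antichains give only a lower bound for our problem. Transfer systems correspond to independent sets in a proper subgraph of a comparability graph, and the layer-by-layer reduction needs transitivity. We isolate a *central* region in which transitivity holds. We then pay for the remaining *peripheral* vertices with the surplus in an isoperimetric inequality.

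Throughout, $\log=\log_2$. In asymptotic arguments, $n$ (or $q^n$, when $q\ge2$) is assumed large.

## 2. The graph, and the proof of Theorem C

An *arrow* is a pair $(K,H)$ with $K<H$. Order the set $V$ of arrows componentwise. Define a graph $\Gamma$ on $V$ by joining distinct arrows $(K,H)\le(K',H')$ when $H\not\le K'$. This says that the first arrow fails to have the left lifting property against the second. So $\Gamma$ is the complement of the elevating graph of [LR].

**Theorem ([LR, Theorems 1.5 and 1.6]).** *For any finite lattice $L$, sending a set of arrows to the transfer system it generates is a bijection from the independent sets of $\Gamma$ to $\mathrm{Tr}(L)$.*

Now let $L=L_n(q)$. The *type* of $x=(K,H)$ is
$$(a,b,c)=(\operatorname{rk}K,\ \operatorname{rk}H-\operatorname{rk}K,\ n-\operatorname{rk}H),\qquad b\ge1,$$
and its *height* is $h(x)=a-c$. There are $w(a,b,c)=[n]!/([a]![b]![c]!)$ arrows of this type, and $\mathrm{Aut}(L)$ permutes them transitively.

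The duality $(K,H)\mapsto(H^\perp,K^\perp)$ is an automorphism of $\Gamma$ that swaps $a$ and $c$. Every statement about positive heights therefore has a mirror image, which we use without comment.

Following [ABB], a *rainbow* is a set of types in which any two distinct members satisfy $(a-a')(c-c')>0$. Its *weight* is the sum of $w(\tau)$ over its members $\tau$.

**Proposition 1.** *For all $n$ and $q$, the complexity $\mathfrak c(L_n(q))$ is the maximum weight of a rainbow.*

*Proof.* The arrows whose types lie in a given rainbow form an antichain, hence an independent set.

For the converse we average, in the style of Lubell and Katona. Choose a chain $J_0<\dots<J_{n-1}$ with $\operatorname{rk}J_i=i$, and an atom $p\not\le J_{n-1}$. The set
$$\mathcal F=\{(J_i,J_j\vee p):0\le i\le j\le n-1\}$$
contains exactly one arrow of each type. Two distinct members with $i\le i'$ and $j\le j'$ are adjacent, since $p\not\le J_{i'}$. So the types of an independent subset of $\mathcal F$ form a rainbow.

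Let $I$ be independent and let $\phi\in\mathrm{Aut}(L)$ be uniformly random. An arrow of type $\tau$ lies in $\phi\mathcal F$ with probability $1/w(\tau)$. Hence $|I|$ is the expected weight of the rainbow of types of $I\cap\phi\mathcal F$. ∎

For $q=1$, it is proved in [ABB, §5.2] that the maximum weight of a rainbow is $m$ for $n\neq 2,4,6$, and is $2,16,126$ for $n=2,4,6$. Theorem C follows. It is not used below.

## 3. Central and peripheral arrows

Let $M$ be the set of arrows of height 0. It is independent and has size $m$. For $\gamma\subseteq V\setminus M$, let $N(\gamma)$ be the set of neighbours of $\gamma$ **in $M$**, and put $\omega(\gamma)=2^{-|N(\gamma)|}$.

A *defect* is an independent subset of $V\setminus M$. Splitting an independent set $I$ into $I\setminus M$ and $I\cap M$ gives
$$|\mathrm{Tr}(L)|=2^m\,\Xi,\qquad \Xi=\sum_{\gamma\text{ defect}}\omega(\gamma)\ge1. \tag{1}$$

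Call an arrow *central* if $a,c<n/2$, and *peripheral* otherwise. Let $P_s$ be the set of central arrows of height $s$, so that $P_0=M$.

*Distinct comparable central arrows are always adjacent*, because $\operatorname{rk}H>n/2>\operatorname{rk}K'$. Hence every defect decomposes as
$$\gamma=\gamma^+\sqcup\gamma^-\sqcup F,\qquad N(\gamma^+)\cap N(\gamma^-)=\emptyset, \tag{2}$$
where $F$ consists of peripheral arrows, and $\gamma^+,\gamma^-$ are antichains of central arrows of positive and negative height respectively.

Let $s\ge1$ and let $x\in P_s$ have type $(a,b,c)$. Then $b\ge2$. The set $\partial x$ of lower covers of $x$ lies in $P_{s-1}$, and consists of:

- $[a]$ arrows of type $(a-1,b+1,c)$, obtained by lowering $K$;
- $[b]$ arrows of type $(a,b-1,c+1)$, obtained by lowering $H$.

Write $\partial A=\bigcup_{x\in A}\partial x$. For $\beta\subseteq P_{\ge1}$, let $J(\beta)$ be the set of elements of $P_1$ weakly below some element of $\beta$. Then $N(\beta)=\partial J(\beta)$.

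A *flow* distributes one unit of mass from each $x\in P_s$ over $\partial x$. The *load* of $y\in P_{s-1}$ is the total mass it receives.

**Lemma 2.** *Let $C\subseteq P_1$. Put $U_1=C$ and $U_s=\{x\in P_s:\partial x\subseteq U_{s-1}\}$. The number of antichains $\beta\subseteq P_{\ge1}$ with $J(\beta)\subseteq C$ is at most*
$$2^{|C|}\prod_{s=2}^n\ \sum_{A\subseteq U_s}2^{-|\partial A|}.$$

*Proof.* Such an antichain lies in $\bigcup_s U_s$. Let $Z_s$ count the antichains in $U_1\cup\dots\cup U_s$, so that $Z_1=2^{|C|}$.

Fix $A\subseteq U_s$ and consider the antichains counted by $Z_s$ whose part in $U_s$ is $A$. Replacing $A$ by an arbitrary subset of $\partial A$ gives an antichain counted by $Z_{s-1}$. The result determines both the original antichain and the subset. So there are at most $2^{-|\partial A|}Z_{s-1}$ such antichains. Sum over $A$ and use induction. ∎

**Lemma 3.** *Let $\tau=(a,b,c)$ with $a>c$. Let $c\le j\le a$ and $j<n/2$. Every set $F$ of arrows of type $\tau$ has at least $|F|\,w_j/w(\tau)$ neighbours of type $(j,n-2j,j)$.*

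*Proof.* Let $(K,H)$ have type $\tau$. Choose $K'\le K$ of rank $j$ and an atom $p\le H$ with $p\not\le K$. Choose $H'$ of rank $n-j$ with $K'\vee p\le H'\le H$. Then $(K',H')$ is adjacent to $(K,H)$.

So the bipartite graph between the two types has an edge. It is biregular by symmetry, and counting edges gives the result. ∎

A peripheral type $\tau=(a,b,c)$ of height $s>0$ has $a\ge n/2$, which is equivalent to $b\le s$. For such a type we use $j=\max(c,\lfloor n/3\rfloor)$ in Lemma 3, and write $\rho(\tau)=w_j/w(\tau)$. If $c\ge n/3$, then
$$\rho(\tau)=\prod_{i=1}^s\frac{[c+i]}{[b+i]},\qquad c-b\ge n/6. \tag{3}$$

## 4. Subspace lattices: proof of Theorem B

Let $q\ge2$. The arrows of negative height, together with any subset of $M$, form a down-set in $V$. Adding the identities to a down-set gives a transfer system. There are $2^m$ transfer systems of this form, so both assertions of Theorem B follow once we show that $\Xi\to1$.

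We use the standard bounds
$$q^{ab+bc+ca}\le w(a,b,c)\le16\,q^{ab+bc+ca}.$$

### 4.1 Fixed rank $n=3k$

Given a type $\tau=(a,b,c)$ with $a>c$, let $j$ be the integer in $[c,a]$ closest to $k$. As a polynomial in $q$, $w_j$ has larger degree than $w(\tau)$:

- If $j=k$, this holds because $(k,k,k)$ uniquely maximizes $ab+bc+ca$.
- If $j=c>k$, the degrees differ by $(a-c)(c-b)>0$.
- If $j=a<k$, they differ by $(a-c)(b-a)>0$.

By Lemma 3, there is $\kappa_n>0$ with $|N(\gamma)|\ge\kappa_nq|\gamma|$ for all $\gamma$. Hence $\Xi\le(1+2^{-\kappa_nq})^{|V|}$, which tends to 1 as $q\to\infty$.

### 4.2 Rank $n\ge20$

Put $\varepsilon=1/(7q)$ and $\Delta=q^{n/6}$. Since $n\ge20$ and $q^n\to\infty$,
$$\Delta\, q^{2-n/3}=o(\varepsilon),\qquad n^4\log q=o(\varepsilon\Delta).$$
Also, $V$ has at most $q^{2n^2r}$ subsets of size at most $r$.

**Lemma 4.** *For each $s\ge1$ there is a flow with all loads at most $1-\varepsilon$, in which no cover relation carries more than $q^{2-n/3}$.*

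*Proof.* Define $f:\mathbb Z\to[0,1]$ by
$$f(0)=\tfrac2{3q},\qquad f(1)=q^{-3},\qquad f(d)=0\ \ (d\ge2),\qquad f(-1-d)=1-f(d).$$
An arrow of type $(a,b,c)$ spreads mass $f(b-a)$ evenly over the covers that lower $K$. It spreads the rest evenly over those that lower $H$.

The first kind is used only if $b\le a+1$, which forces $a\ge n/3$. The second is used only if $b\ge a-2$, which forces $b\ge n/3-1$. This gives the bound $q^{2-n/3}$.

Let $y\in P_{s-1}$ have type $(a,b,c)$, and put $d=b-a$. Since $c\le a$, its load is at most
$$f(d-2)\frac{[b]}{[a+1]}+f(-d-2)\frac{[a]}{[b+1]}.$$
For $|d|\ge4$ this is at most $q^{-5}$. For $|d|\le3$ we have $a,b\ge n/3-2$, so it is at most
$$(1+o(\varepsilon))\big(f(d-2)q^{d-1}+f(-d-2)q^{-d-1}\big).$$
For $|d|=0,1,2,3$, the second factor equals, respectively,
$$\frac{2(1-q^{-3})}q,\qquad1-\frac2{3q}+\frac1{q^2},\qquad\frac23+\frac1{q^3},\qquad\frac1q+\frac1{q^4}.$$
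Each of these is at most $1-1/(6q)$. ∎

**Central arrows.** Let $A\subseteq P_s$ be nonempty, with $|\partial A|=g$. Lemma 4 gives $g\ge\Delta$. Build $T\subseteq A$ greedily, adding an element whenever it has at least $\Delta$ lower covers outside $\partial T$. At the end, $|T|\le g/\Delta$ and
$$A\subseteq C(T):=\{x\in P_s:|\partial x\setminus\partial T|<\Delta\}.$$

Each element of $C(T)$ sends mass at least $1-\varepsilon/2$ into $\partial T$, which receives at most $(1-\varepsilon)g$ in total. So $|C(T)|\le(1-\varepsilon/2)g$. There are $2^{o(\varepsilon g)}$ choices of $T$. Hence the sets $C=C(T)$ that arise for a given $g$ satisfy
$$\sum_C2^{|C|}\le2^{(1-\varepsilon/3)g}.$$

In particular,
$$\sum_{A\subseteq P_s}2^{-|\partial A|}\le1+\sum_{g\ge\Delta}2^{-\varepsilon g/3}\le1+1/n.$$
Now take $A=J(\beta)$ and apply Lemma 2 to each $C$. This shows that at most $e\cdot2^{(1-\varepsilon/3)g}$ antichains $\beta\subseteq P_{\ge1}$ have $|N(\beta)|=g$.

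**Peripheral arrows.** Every peripheral type of positive height has $\rho(\tau)\ge\Delta$. For $c\ge n/3$ this follows from (3). For $c<n/3$ it follows from
$$w(\tau)\le16q^{5n^2/16},\qquad w_{\lfloor n/3\rfloor}\ge q^{(n^2-4)/3},$$
where the first bound uses $a\ge n/2$. There are at most $n^2$ types, so every peripheral set $F$ has $|F|\le n^2|N(F)|/\Delta$.

**Conclusion.** A nonempty defect $\gamma$ has $g=|N(\gamma)|\ge\Delta$. Given $g$, there are $2^{o(\varepsilon g)}$ choices for $F$ in (2). By the disjointness in (2), there are at most $e^2(g+1)^22^{(1-\varepsilon/3)g}$ choices for $(\gamma^+,\gamma^-)$. Therefore
$$\sum_{\gamma:\,|N(\gamma)|=g}\omega(\gamma)\le2^{-\varepsilon g/4}. \tag{4}$$
Summing over $g\ge\Delta$ gives $\Xi\to1$. ∎

## 5. Boolean lattices: proof of Theorem A

Let $q=1$. Encode $(K,H)$ as the word in $\{0,1,2\}^n$ with 2 on $K$, 1 on $H\setminus K$, and 0 elsewhere. Arrows are the words containing a 1. Two distinct arrows are adjacent exactly when they are comparable and have a 1 in a common position.

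For $s\ge1$, consider the bipartite cover graph between $P_s$ and $P_{s-1}$. All its degrees are at most $n$, and the degrees in $P_s$ exceed $n/2$. Two vertices have at most one common neighbour.

We also use a standard fact. A graph of maximum degree $d$ has at most $(ed)^k$ connected $k$-element vertex sets containing a given vertex.

### 5.1 Isoperimetry

For $y\in M$ of type $(a,b,a)$, put
$$\sigma(y)=\begin{cases}1/n&\text{if }n/4\le a\le2n/5,\\1&\text{otherwise,}\end{cases}$$
and extend $\sigma$ additively to subsets of $M$.

In the *uniform flow*, each $x$ divides its mass equally over $\partial x$. Every cover relation then carries between $1/n$ and $2/n$. The load of $y\in P_{s-1}$ of type $(a,b,c)$ is at most
$$\frac b{a+b}+\frac c{a+b+1}\le\begin{cases}1-1/n&s\ge2,\\1-a/n^2&s=1.\end{cases} \tag{5}$$

**Lemma 5.** *Let $\emptyset\ne A\subseteq P_s$ with $s\ge1$. Put $G=\partial A$, $g=|G|$ and $t=g-|A|$.*

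1. *We have $g=O(nt)$. If $s=1$, then $\sigma(G)=O(t)$.*
2. *If $g\le n^4$, then $|A|\le10g\log n/n$.*
3. *We have $t\ge n/4$.*

*Proof.* (1) For any flow, $t\ge\sum_{y\in G}(1-\mathrm{load}(y))$. With (5), this settles $s\ge2$.

Let $s=1$. Let $g_0$ and $g_1$ count the elements of $G$ with $\sigma=1/n$ and $\sigma=1$ respectively. By (5), $t\ge g_0/(4n)$.

Now use a second flow. An arrow of type $(a,b,c)$ sends $a/(a^2+b^2)$ along each cover that lowers $K$, and $b/(a^2+b^2)$ along each cover that lowers $H$. The load at type $(a,b,a)$ is at most
$$\frac{b(a+1)}{(a+1)^2+(b-1)^2}+\frac{a(b+1)}{a^2+(b+1)^2}=\frac{2ab}{a^2+b^2}+O(1/n).$$
The main term is at most 1. When $\sigma=1$ it is at most $4/5$, since then $b>2a$ or $a>2b$. Hence $t\ge g_1/6-O(g_0/n)$.

The two inequalities give $\sigma(G)=g_1+g_0/n=O(t)$. Finally, $g\le n\sigma(G)$.

(2) A subgraph of a hypercube with $v$ vertices has at most $\frac12v\log v$ edges. The grid $\{0,1,2\}^n$ embeds in a hypercube, and $|A|\le g$ by (1). So $n|A|/2\le g\log(2g)$.

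(3) If $g\le n^4$, then $t\ge g/2\ge n/4$ by (2). Otherwise use (1). ∎

**Lemma 6.** *There is a constant $\kappa>0$ such that every peripheral set $F$ satisfies*
$$\sigma(N(F))\ge\kappa\sum_{x\in F}n^{\min(|h(x)|,2)}.$$
*Moreover, every arrow $x\notin M$ has $|N(x)|\ge n/2$. If $|h(x)|\ge2$ then $|N(x)|\ge2n$, and if $|h(x)|\ge5$ then $|N(x)|>n^4$.*

*Proof.* Let $F_\tau$ be the part of $F$ of type $\tau=(a,b,c)$, of height $s>0$. We claim that
$$\sigma(N(F))\ge\Omega\big(n^{\min(s,5)}\big)\,|F_\tau|. \tag{6}$$

Suppose $s\le n/20$. Then $c\ge0.45n$, so the neighbours supplied by Lemma 3 have $\sigma=1$. Since $b\le s$, (3) gives
$$\rho(\tau)\ge\Big(\frac n{5s}\Big)^s\ge\Big(\frac n{25}\Big)^{\min(s,5)}.$$

Suppose $s>n/20$. Since $\sigma\ge1/n$, it suffices to show that $\rho(\tau)$ is exponentially large. If $c\ge n/3$, then (3) gives $\rho(\tau)\ge(7/6)^{n/20}$. If $c<n/3$, use $w_{\lfloor n/3\rfloor}=\Omega(3^n/n)$ and $w(\tau)\le\binom na2^{n-a}\le2^{3n/2}$. This proves (6).

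There are at most $2s$ peripheral types of height $\pm s$. Add the inequalities (6) with weights $1/(4s^3)$, whose total is less than 1. Since $s\le n$, this proves the first assertion.

For peripheral $x$ with $|h(x)|\ge2$, the bounds on $|N(x)|$ follow from (6). A peripheral $x$ of height 1 has type $(n/2,1,n/2-1)$, and $|N(x)|=n/2$.

For $x\in P_s$, we have $N(x)=\partial^sx$. Taking shadows does not decrease size, so $|N(x)|>n/2$. If $|N(x)|\le n^4$, then Lemma 5(2) gives $|N(x)|\ge(n/(10\log n))^s$. The remaining bounds follow. ∎

### 5.2 Containers

Call a nonempty set $A\subseteq P_s$ *linked* if it is connected under the relation of sharing a lower cover. Put $\bar A=\{x\in P_s:\partial x\subseteq\partial A\}$. The *parameters* of $A$ are $g=|\partial A|$ and $t=g-|\bar A|$. By Lemma 5 applied to $\bar A$, they satisfy $t\ge n/4$ and $g=O(nt)$.

The next lemma follows Sapozhenko's argument [Sap]; compare [JPS, §4]. We need the containers themselves, and not only the resulting count, so we give the proof.

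**Lemma 7.** *Fix $s\ge1$, $y_0\in P_{s-1}$ and parameters $g,t$. There is a family $\mathcal C$ of subsets of $P_s$ with*
$$\sum_{C\in\mathcal C}2^{|C|}\le2^{\,g-t/(3\log n)}$$
*such that every linked $A$ with these parameters and with $y_0\in\partial A$ lies in a member of $\mathcal C$.*

*Proof.* Neighbours and distances refer here to the cover graph between $P_s$ and $P_{s-1}$. Put $G=\partial A$.

In the uniform flow, all loads are at most 1, and $G$ receives exactly $g-t$ from $\bar A$. This has two consequences:

- At most $nt$ edges join $G$ to $P_s\setminus\bar A$.
- At most $2t$ elements of $G$ have fewer than $n/4$ neighbours in $\bar A$.

*Step 1: a first approximation to $G$.* Put each element of $G$ into a set $Q_1$ independently, with probability $40\ln n/n^2$. Let $Q_2$ be the set of neighbours of $Q_1$ outside $\bar A$. Let $D_0\subseteq G$ be the shadow of the other neighbours of $Q_1$.

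Suppose $y\in G$ has at least $n/4$ neighbours in $\bar A$. Then it shares such a neighbour with at least $n^2/10$ other elements of $G$. So $y\notin D_0$ with probability at most $n^{-4}$. By Markov's inequality and $g=O(nt)$, we may fix a choice with
$$|Q_1|,|Q_2|\le t/\sqrt n,\qquad|G\setminus D_0|\le3t.$$

*Step 2: refinement.* Start with $Q_3=\emptyset$. While some $x\in\bar A$ has more than $\sqrt n$ neighbours outside $D_0\cup\partial Q_3$, add it to $Q_3$. At the end, $|Q_3|\le3t/\sqrt n$. Put $D_1=D_0\cup\partial Q_3$.

Let $S_0\supseteq\bar A$ consist of all $x\in P_s$ with at most $\sqrt n$ neighbours outside $D_1$. Each such $x$ has at least $n/3$ neighbours in $G$, so $|S_0\setminus\bar A|\le3t$.

Start with $S=S_0$ and $Q_4=\emptyset$. While some $y\in P_{s-1}\setminus G$ has more than $\sqrt n$ neighbours in $S$, add $y$ to $Q_4$ and delete its neighbours from $S$. No element of $\bar A$ is deleted, so $|Q_4|\le3t/\sqrt n$.

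Let $D$ consist of $D_1$ and all vertices with more than $\sqrt n$ neighbours in $S$. Then $\bar A\subseteq S$ and $D\subseteq G$.

An edge from $S$ to $P_{s-1}\setminus D$ either ends in $G\setminus D$ or starts in $S\setminus\bar A$. So there are at most $6t\sqrt n$ such edges. Using the uniform flow for the second inequality, we get
$$|\partial S\setminus D|\le6t\sqrt n,\qquad|S|\le|D|+12t/\sqrt n. \tag{7}$$

*Step 3: counting the pairs $(S,D)$.* The pair is determined by $Q_1,\dots,Q_4$. Their union $Q$ has at most $8t/\sqrt n$ elements.

Every vertex of $Q$ is within distance 3 of $\bar A$. Every vertex of $\bar A$ has a neighbour in $D_1$, and so is within distance 3 of $Q$. Since $\bar A$ is linked, $Q\cup\{y_0\}$ is connected when vertices at distance at most 8 are joined. Hence there are $2^{O(t\log n/\sqrt n)}$ possible pairs $(S,D)$.

*Step 4: the containers.* Put $r=t/(2\log n)$. If $g-|D|\ge r$, use $S$ as the container. By (7), its size is at most $g-r+12t/\sqrt n$.

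Otherwise $G\setminus D$ is a subset of $\partial S\setminus D$ of size less than $r$. There are at most $(6et\sqrt n/r)^r\le n^r=2^{t/2}$ such subsets. Each determines $G$ and hence $\bar A$, which has size $g-t$. Use $\bar A$ as the container.

Altogether,
$$\sum_C2^{|C|}\le2^{O(t\log n/\sqrt n)}\big(2^{g-r+12t/\sqrt n}+2^{g-t/2}\big)\le2^{g-t/(3\log n)}.\qquad∎$$

### 5.3 The main estimate

A *polymer* is a nonempty defect that is connected under the relation $N(x)\cap N(x')\ne\emptyset$. Polymers $\gamma,\gamma'$ are *compatible* if $N(\gamma)\cap N(\gamma')=\emptyset$.

Adjacent arrows outside $M$ have a common neighbour in $M$. Indeed, if they share a 1 in position $i$, extend them to a maximal chain of words with a 1 in position $i$, and take its element of height 0.

Therefore defects correspond bijectively to sets of pairwise compatible polymers, and $\omega$ is multiplicative under this correspondence.

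**Proposition 8.** *For every $y\in M$,*
$$\sum_{\gamma\text{ polymer}:\ y\in N(\gamma)}\omega(\gamma)\exp\big(n^{-5/4}|N(\gamma)|\big)\le1.$$

*Proof.* Put $\theta=n^{-1/4}$. A *block* is a polymer contained in $P_{\ge1}$ or in $P_{\le-1}$. A *piece* is a block or a single peripheral arrow. Give blocks $\beta$ and peripheral arrows $x$ the weights
$$u(\beta)=\omega(\beta)\,e^{3\theta\sigma(N(\beta))},\qquad u(x)=\exp\big(-\kappa\theta\, n^{\min(|h(x)|,2)}\big).$$

*Step 1: the pieces at $y$ have small total weight.* Summing Lemma 7 over $t\ge n/4$ and $g=O(nt)$ gives, for every $s$ and $y_0$,
$$\sum_{A\text{ linked}:\ y_0\in\partial A}2^{-|\partial A|}\le e^{-\sqrt n}.$$
Split each $A$ in Lemma 2 into linked components. Since $|U_{s-1}|\le|C|$ by Lemma 5, each sum in that lemma is at most $\exp(|C|e^{-\sqrt n})$.

Let $\beta\subseteq P_{\ge1}$ be a block. We claim that $J(\beta)$ is linked. The words of height 1 below a single $x$ are connected by moves $z\mapsto z-e_i+e_j$ that stay below $x$, and the two ends of a move share the lower cover $z-e_i$. If $N(x)$ meets $N(x')$, then $J(x)$ and $J(x')$ have intersecting shadows. This proves the claim.

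Suppose $J(\beta)$ has parameters $g,t$. Then $|N(\beta)|=g$, and $\sigma(N(\beta))=O(t)$ by Lemma 5. Every container in Lemma 7 has size at most $g$. By Lemmas 2 and 7, the blocks with these parameters and with $y\in N(\beta)$ have total $u$-weight at most
$$2^{-t/(3\log n)}\exp\big(nge^{-\sqrt n}+O(\theta t)\big)\le2^{-t/(4\log n)}.$$
The sum over $g$, $t$ and both signs of the height is at most $e^{-\sqrt n}$.

The peripheral arrows adjacent to $y$ have total weight at most $2ne^{-\kappa\theta n}+3^ne^{-\kappa\theta n^2}$. Thus
$$\sum_{\pi\text{ piece}:\ y\in N(\pi)}u(\pi)\le n^{-2}\qquad\text{for all }y\in M. \tag{8}$$

*Step 2: factorization.* Decompose a polymer $\gamma$ as in (2). Its pieces are the connected components of $\gamma^+$ and of $\gamma^-$, and the elements of $F$.

Its blocks have pairwise disjoint neighbourhoods, and $\frac12e^{3\theta\sigma(y')}\le1$ for every $y'\in M$. Hence
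$$\omega(\gamma)e^{3\theta\sigma(N(\gamma))}\le\prod_\beta u(\beta).$$
Lemma 6 gives $e^{-\theta\sigma(N(\gamma))}\le\prod_{x\in F}u(x)$. Multiply the two inequalities and use $\sigma\ge1/n$:
$$\omega(\gamma)\exp\big(2n^{-5/4}|N(\gamma)|\big)\le\prod_{\pi\text{ piece of }\gamma}u(\pi). \tag{9}$$

*Step 3: summation.* Retain every possible piece $\pi$ independently, with probability $u(\pi)/(1+u(\pi))$. For a polymer $\gamma$ with $y\in N(\gamma)$, consider the event that the retained pieces whose neighbourhoods meet $N(\gamma)$ are exactly the pieces of $\gamma$.

On this event, $\gamma$ is the union of the retained pieces reachable from $y$ through overlapping neighbourhoods. So the events for different $\gamma$ are disjoint. By (8), the event for $\gamma$ has probability
$$\frac{\prod_{\pi\text{ piece of }\gamma}u(\pi)}{\prod_{\pi:\,N(\pi)\cap N(\gamma)\neq\emptyset}(1+u(\pi))}\ \ge\ e^{-|N(\gamma)|/n^2}\prod_{\pi\text{ piece of }\gamma}u(\pi).$$
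These probabilities sum to at most 1. Now apply (9). ∎

For a polymer $\gamma$, put
$$\alpha(\gamma)=|N(\gamma)|/n^2,\qquad\delta(\gamma)=0.9\ln2\cdot\min(|N(\gamma)|,2n).$$

**Corollary 9.** *For every $y\in M$,*
$$\sum_{\gamma\text{ polymer}:\ y\in N(\gamma)}\omega(\gamma)e^{\alpha(\gamma)+\delta(\gamma)}\le2^{-n/25}.$$

*Proof.* By Proposition 8, polymers with $|N(\gamma)|>n^4$ contribute at most $e^{-n^2}$.

Suppose $g=|N(\gamma)|\le n^4$. By Lemmas 5 and 6, we have $g\ge n/2$ and $|\gamma|=O(g\log n/n)$, and all heights in $\gamma$ lie in $[-4,4]$. The set $\gamma\cup\{y\}$ is connected when words at $\ell^1$-distance at most 8 are joined. So there are $2^{O(g\log^2n/n)}=2^{o(g)}$ such polymers. They contribute at most $\sum_{g\ge n/2}2^{-0.1g+o(g)}$. ∎

### 5.4 The cluster expansion

A *cluster* is a finite sequence of polymers, with repetitions allowed, whose incompatibility graph is connected. Its weight is $\prod_i\omega(\gamma_i)$ times the Ursell coefficient of that graph. This coefficient is 1 for length one and $-\frac12$ for length two.

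We use the Kotecký–Preiss theorem [KP], in the form stated in [JPS, §2.2]. Suppose that, for every polymer $\gamma$,
$$\sum_{\gamma'\text{ incompatible with }\gamma}\omega(\gamma')e^{\alpha(\gamma')+\delta(\gamma')}\le\alpha(\gamma).$$
Then $\ln\Xi$ is the absolutely convergent sum of all cluster weights. Moreover, the clusters having a member incompatible with $\gamma$ satisfy
$$\sum|\text{weight}|\,e^{\sum_i\delta(\gamma_i)}\le\alpha(\gamma).$$

Corollary 9 verifies the hypothesis. It still holds after we add, for each $y\in M$, a dummy polymer of weight 0 and neighbourhood $\{y\}$. Apply the conclusion to the dummies and sum over $y$. The clusters with $\sum_i|N(\gamma_i)|\ge1.9n$ then have total absolute weight at most
$$3^n2^{-1.71n}\le0.92^n.$$

By Lemma 6, the remaining clusters contain only arrows of height $\pm1$. Two distinct such arrows have at most two common neighbours in $M$. So these clusters contain at most three arrows, counted with multiplicity.

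An arrow of height $\pm1$ with $b$ ones has $|N(x)|=(n+b)/2+O(1)$. The arrows of a three-arrow cluster are at bounded distance from one another. Hence the three-arrow clusters contribute at most
$$n^{O(1)}\sum_{x\in\{0,1,2\}^n}8^{-(n+b(x))/2}=n^{O(1)}\Big(\frac1{\sqrt2}+\frac18\Big)^n=O(0.84^n).$$

It remains to evaluate the clusters with one or two arrows. There are $X_a$ arrows of type $(a,n-2a+1,a-1)$. Each has $|N(x)|=d_a$ and $\omega(x)=p_a$. Put
$$\Phi=\sum_{y\in M}\Big(\sum_{x:\ h(x)=1,\ y\in N(x)}\omega(x)\Big)^2=\sum_{0\le j<n/2}w_j\big((n-2j)p_{j+1}+jp_j\big)^2.$$
By duality, the inner sum is unchanged if $h(x)=1$ is replaced by $h(x)=-1$.

*Single arrows* contribute $2\sum X_ap_a$. *Repeated arrows* contribute $-\sum X_ap_a^2$.

Now consider an unordered pair of distinct arrows $x,z$ with $k\ge1$ common neighbours in $M$. It contributes $-\omega(x)\omega(z)$ if $x$ and $z$ are adjacent, and $(2^k-1)\omega(x)\omega(z)$ otherwise.

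*Pairs of equal height* are non-adjacent and have $k=1$. They contribute $\Phi-\sum X_ad_ap_a^2$.

*Pairs of opposite height* have $x-z=e_i+e_j$, and fall into three classes. Let $\Sigma_\ell$ be the sum of $\omega(x)\omega(z)$ over class $\ell$.

1. If $i=j$, the pair is adjacent and $k=1$. Here $\Sigma_1=\sum X_a\,a\,p_a^2$.
2. If $i\ne j$ and some other coordinate equals 1, the pair is adjacent and $k=2$.
3. Otherwise, up to swapping $i$ and $j$, we have $(z_i,z_j)=(1,0)$ and $(x_i,x_j)=(2,1)$. The pair is non-adjacent, $k=1$, and $n$ is even. Here $\Sigma_3=\mathbf 1_{2\mid n}\frac{n^2}4\binom n{n/2}2^{-n}$.

Since $\Phi=\Sigma_1+2\Sigma_2+\Sigma_3$, the pairs of opposite height contribute
$$-\Sigma_1-\Sigma_2+\Sigma_3=-\tfrac12\Phi-\tfrac12\Sigma_1+\tfrac32\Sigma_3.$$

Adding the four contributions gives $E_n$. By (1), this proves the formula in Theorem A. The last assertion follows from $|E_n|\le n^{O(1)}3^n2^{-n/2}$ and the local central limit theorem. ∎

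### 5.5 Proof of Corollary E

Fix a finite lattice $L_0$, and let $r_0$ be its number of pairs $K\le H$. A pair $K\le H$ in $L_0\times B_n$ has the form $(\xi,x)$, where $\xi$ is such a pair in $L_0$ and $x\in\{0,1,2\}^n$.

If $x,x'$ are adjacent arrows, then so are $(\xi,x),(\xi,x')$. Only $2^n$ words are not arrows. Hence
$$|\mathrm{Tr}(L_0\times B_n)|\le\big(2^{2^n}|\mathrm{Tr}(B_n)|\big)^{r_0}.$$

Conversely, fix a strictly increasing integer-valued function $\varphi$ of $\xi$. The pairs $(\xi,x)$ with $x$ an arrow of height $-\varphi(\xi)$ form an antichain. By the local central limit theorem, its size is $(r_0+o(1))m$. Therefore
$$\log|\mathrm{Tr}(L_0\times B_n)|\sim r_0\,3^n\sqrt{3/(4\pi n)}.$$

Write $N=N_0p_1\cdots p_n$, where the $p_i$ are the primes dividing $N$ exactly once. Take $L_0=\mathrm{Sub}(C_{N_0})$, so that $r_03^n=\tau_3(N)$. The upper density of $\{N:N_0>T\}$ tends to 0 as $T\to\infty$. By the Hardy–Ramanujan theorem, $n\sim\ln\ln N$ for almost all $N$. Letting $T$ grow slowly gives the result. ∎

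## 6. Model structures: proof of Theorem D

A model structure is determined by its weak equivalences $W$ and its transfer system $R$ of acyclic fibrations. Each $R$ occurs in exactly one contractible model structure. So we must show that there are $o(|\mathrm{Tr}(L)|)$ others.

**There are few choices of $W$.** We recall the proof that $W$ is decomposable [DZ]: if $K\le J\le H$ and $(K,H)\in W$, then $(K,J)$ and $(J,H)$ lie in $W$.

Factor $K\to H$ as an acyclic cofibration $K\to U$ followed by an acyclic fibration $U\to H$. The pullback $U\wedge J\to J$ and the pushout $U\wedge J\to U$ lie in $W$. The claim follows by two-out-of-three.

Hence $W$ is determined by the cover relations it contains. The number $\lambda$ of cover relations of $L$ is at most $n2^n$ for $q=1$, and is $O(nq^{n^2/4+n})$ for $q\ge2$. Put $k=\lfloor n/3\rfloor$. In both cases,
$$\lambda=o\big(w_k/(qn^2)\big). \tag{10}$$

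**A pattern that forces contractibility.** Identify $B_n$ with a sublattice of $L$, using coordinate subspaces if $q\ge2$. Partition $\{1,\dots,n\}$ into sets $A,B,C,D$ with $|A|=|B|=|C|=k$, and write unions by juxtaposition. Suppose that
$$(B,ABD),\ (C,BCD),\ (A,ACD)\in R,\qquad(A,ABD)\text{ is a cofibration}. \tag{11}$$
This is a condition on $R$ alone, and all four arrows have type $(k,n-2k,k)$.

Restriction gives $(\emptyset,A),(\emptyset,B)\in R$. Composition then gives $(\emptyset,ABD),(\emptyset,ACD)\in R$. By two-out-of-three, $(A,ABD)$ is an acyclic cofibration. So is its pushout $(ACD,ABCD)$. Thus $(\emptyset,ABCD)\in W$, and decomposability shows that $W$ contains every morphism. The same holds for every image of the pattern (11) under $\mathrm{Aut}(L)$.

**The pattern is almost never absent.** Take a maximal family of pairwise disjoint images of this quadruple of arrows, say with $r$ members. A random image meets their union with probability at most $16r/w_k$. By maximality, $r\ge w_k/16$.

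Let $I$ be a uniformly random independent set, with defect $\gamma=I\setminus M$ and transfer system $R$. By (1), a given defect has probability at most $\omega(\gamma)$. We claim that
$$\Pr\big(|N(\gamma)|>w_k/32\big)\le\exp\big(-\Omega(w_k/(qn^2))\big).$$
For $q\ge2$, this follows from (4). For $q=1$, it follows from Markov's inequality, because Corollary 9 gives
$$\mathbb E\,e^{|N(\gamma)|/n^2}\le\prod_{\gamma'\text{ polymer}}\big(1+\omega(\gamma')e^{\alpha(\gamma')}\big)\le\exp\big(3^n2^{-n/25}\big).$$

Condition on a defect with $|N(\gamma)|\le w_k/32$. Then $I\cap M$ is a uniformly random subset of $M\setminus N(\gamma)$. An arrow of $M\setminus N(\gamma)$ that lies in $I$ belongs to $R$. One that does not lie in $I$ has the left lifting property against $I$, hence against $R$, and so is a cofibration.

At least $w_k/32$ of our quadruples avoid $N(\gamma)$. Each of them independently shows the pattern (11) with probability $1/16$. So $R$ avoids all images of the pattern with probability at most $\exp(-\Omega(w_k/(qn^2)))$.

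The number of non-contractible model structures is therefore at most
$$2^\lambda\exp\big(-\Omega(w_k/(qn^2))\big)\,|\mathrm{Tr}(L)|.$$
By (10), this is $o(|\mathrm{Tr}(L)|)$. ∎
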